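\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vh}{\hat v}
\newcommand{\xh}{\hat x}
\newcommand{\ph}{\hat p}
\newcommand{\sh}{\hat\sigma}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Direct discretization of singular control problems]{Necessary and sufficient conditions for the convergence of direct discretizations at singular solutions of control-affine problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We discretize control-affine optimal control problems by a Runge--Kutta scheme of order $r$, with controls that are piecewise polynomials of degree less than $k$. On singular arcs the resulting controls often oscillate at the scale of the grid. For piecewise constant controls, and for collocation schemes with any $k$, we prove that convergence at all nondegenerate smooth singular solutions holds if and only if $r\ge 2k+1$, and we obtain the optimal rate. For bang-singular solutions with scalar control we show that the discrete controls have bounded variation and converge at first order in $L^1$. For schemes of order two we derive a discrete Legendre--Clebsch condition.
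\end{abstract}

\maketitle

\section{Introduction}

This article concerns the numerical solution of optimal control problems with dynamics
\[
\dot x=f_0(x)+\sum_{i=1}^m v_if_i(x).
\]
A \emph{direct method} replaces this equation by a Runge--Kutta scheme and minimizes over a finite-dimensional space of controls. Optimal controls of such systems often contain \emph{singular arcs}, as in Goddard's problem and in many harvesting and reactor models. On these arcs the computed control may oscillate from one cell to the next. See Betts \cite{Betts}, Aghaee and Hager \cite{AH} and, for a recent instance, Weng et al.\ \cite{WCM}. We ask which discretizations converge in the presence of singular arcs, and at what rate.

The convergence theory of Hager \cite{Hager}, Dontchev et al.\ \cite{DHV}, Bonnans and Laurent-Varin \cite{BLV} and Hager et al.\ \cite{HHMRW} requires a Hamiltonian that is strongly convex in the control, or a second variation that is coercive in $L^2$. Both fail here. The error estimates of Alt et al.\ \cite{AFS} and of Osmolovskii and Veliov \cite{OV} for affine problems are designed for bang-bang solutions. For singular arcs, Logsdon and Biegler \cite{LB} related the numerical difficulties to the high index of the optimality system, and Aronna et al.\ \cite{ABM} proved convergence of a shooting algorithm, which needs the sequence of arcs as an input. The closest result is due to Felgenhauer \cite{Fel}. She discretized the optimality system of \emph{semilinear} problems with a bang-singular-bang solution, and proved that the structure is preserved and that the control converges at first order in $L^1$. To our knowledge, the question has remained open for nonlinear control vector fields and for schemes of higher order.

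We approach it through the transformation of Goh \cite{Goh}. Dmitruk \cite{Dmi} and, in a more general setting, Aronna \cite{Aro} used it to show that the natural measure of growth at a singular solution involves only the \emph{primitive} of the control variation. On a grid of step $h$, the primitive bounds the variation itself with the loss of a factor $h$. The quadratic part of the discretization error must therefore be small compared with $h^2$, and this decides which schemes converge.

Our results are the following. Let $r$ be the order of the scheme, and let the controls have degree less than $k$ on each cell.
\begin{itemize}
\item If $r\ge 2k+1$, the discrete controls converge with order $k$ at smooth singular solutions that satisfy the second order sufficient condition (Theorem \ref{thm:sing}). Vector controls and final constraints are allowed.
\item For $k=1$ and $r\geq 3$, at bang-singular solutions with scalar control, the discrete controls have bounded variation. Under quadratic growth they converge at first order in $L^1$ (Theorem \ref{thm:bs}). The method uses no regularization and no knowledge of the arcs.
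\item For $k=1$ and $r=2$, convergence is governed by a modified Legendre--Clebsch condition (Theorems \ref{thm:nec} and \ref{thm:bs}).
\item The bound $r\ge2k+1$ is necessary for all schemes when $k=1$, and for all collocation schemes for any $k$ (Corollary \ref{cor:iff}). Thus Gauss and Radau collocation with one control value per node can fail, whatever the number of nodes. Lowering the degree of the control by one restores convergence.
\end{itemize}
The proof of Theorem \ref{thm:sing} follows the pattern of Strang's first lemma for finite elements \cite{Cia}. The proof of Theorem \ref{thm:bs} rests on a convexity property of the squared discrete switching function, after a suitable correction.

Section \ref{sec:pb} sets up the problem and Section \ref{sec:goh} collects the estimates given by Goh's transformation. Section \ref{sec:nec} analyzes the discrete optimality system and proves the necessary condition. The convergence theorems are in Section \ref{sec:suf}, the example showing sharpness in Section \ref{sec:ex}, and some concluding comments in Section \ref{sec:conc}. Technical proofs are deferred to the Appendix.

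\medskip
\noindent\textbf{Notations.} Costates are row vectors, $\|\cdot\|_q$ is the norm of $L^q(0,T)$, and $[f,g]:=g'f-f'g$. We write $a\lesssim b$ or $a=O(b)$ when $|a|\le Cb$. The constants $C,c>0$ do not depend on $h$, which is always taken small enough. For a sequence we set $\Delta z_n:=z_{n+1}-2z_n+z_{n-1}$. Weak convergence of controls means weak$^*$ convergence in $L^\infty$.

\section{Statement of the problem and assumptions}\label{sec:pb}

\subsection{The continuous problem}
Problem (P) is
\begin{align*}
\min\ &\varphi(x(T)),\\
&\dot x=F(x,v):=f_0(x)+\textstyle\sum_{i=1}^mv_if_i(x),\quad x(0)=x_0,\\
&\psi(x(T))=0\in\R^d,\qquad v(t)\in V\ \text{ a.e.},
\end{align*}
where $d=0$ is allowed.

\begin{assumption}
The data are $C^\infty$ and the fields $f_i$ have compact support.
\end{assumption}

The second requirement is met by a cut-off outside the region of interest. Let $x[v]$ be the trajectory of $v\in L^\infty$ and set $X(v):=x[v](T)$. For a multiplier $(\alpha,\beta)$, the costate $p[v]$ solves $-\dot p=pF_x(x[v],v)$ with $p(T)=(\alpha\varphi'+\beta\psi')(X(v))$.

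We fix a feasible control $\vh$, its trajectory $\xh$, a multiplier $(1,\hat\beta)$ and the corresponding costate $\ph$. Put
\[
\ell:=\varphi+\hat\beta\psi,\qquad H(t,x,v):=\ph(t)F(x,v),\qquad \sh_i:=\ph f_i(\xh).
\]
The derivative of $\psi\circ X$ at $\vh$ has the form $\Lambda w=\int_0^TKw\dt$, with $K$ Lipschitz. For a control variation $w$ we set
\[
y(t):=\int_0^tw,\qquad \gamma(w):=\|y\|_2^2+|y(T)|^2 .
\]
If $\bar x$ solves $\dot{\bar x}=F_x\bar x+F_vw$, $\bar x(0)=0$, along $(\xh,\vh)$, the second variation is
\begin{equation}\label{eq:Omega}
\Omega(w):=\tfrac12\ell''(\xh(T))\bar x(T)^2+\int_0^T\big(\tfrac12\bar x^\top H_{xx}\bar x+w^\top H_{vx}\bar x\big)\dt .
\end{equation}

We treat two classes of solutions.

\begin{assumption}[Singular solution]\label{as:sing}
$V=\R^m$, the control $\vh$ is $C^\infty$, and $\Lambda$ is onto. Moreover $\sh\equiv0$ and $\ph[f_i,f_j](\xh)\equiv0$ for $i,j\ge1$. Finally, $\Omega\ge\rho\gamma$ on $\ker\Lambda$ for some $\rho>0$.
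\end{assumption}

This is the sufficient condition of \cite[Theorem 6.2]{Aro} in the case of a unique multiplier.

For $m=1$ define the functions of $(x,p)$
\[
A:=p[f_0,[f_0,f_1]],\qquad R:=-p[f_1,[f_0,f_1]].
\]
Along any trajectory and costate, $\sigma:=pf_1$ satisfies
\begin{equation}\label{eq:sigma}
\dot\sigma=p[f_0,f_1],\qquad \ddot\sigma=A-Rv .
\end{equation}
We write $A(t)$, $R(t)$ for the values at $(\xh(t),\ph(t))$.

\begin{assumption}[Bang-singular solution]\label{as:bs}
$m=1$, $V=[-1,1]$, and $\sh(t)(\nu-\vh(t))\ge0$ a.e.\ for all $\nu\in V$. The interval $[0,T]$ consists of finitely many maximal closed \emph{arcs} of positive length, each either \emph{bang} ($\vh\equiv1$ or $\vh\equiv-1$) or \emph{singular} ($\sh\equiv0$). Their common endpoints are called \emph{junctions}. With $S$ the union of the singular arcs:
\begin{itemize}
\item[(a)] on a bang arc $\sh$ vanishes only at junctions, and $\dot\sh\ne0$ at a junction of two bang arcs;
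\item[(b)] $|A(t)|<R(t)$ on $S$;
\item[(c)] $\Lambda$ maps the controls supported in $S$ onto $\R^d$.
\end{itemize}
\end{assumption}

Item (b) combines the strengthened generalized Legendre--Clebsch condition $R>0$ with the requirement that $\vh=A/R$ stay off the bounds on $S$.

Under either assumption we fix smooth functions $g_1,\dots,g_d$ such that $(\Lambda g_j)$ is the canonical basis of $\R^d$. In the second case we take them with compact support in the interior of $S$.

\subsection{The discrete problem}
Let $h=T/N$ and $t_n=nh$. Let $\mathcal V_h$ be the space of possibly discontinuous controls that are polynomials of degree less than $k$ on each cell $[t_n,t_{n+1}]$, and let $\pi_h$ be the $L^2$ projection onto $\mathcal V_h$.

Take a Runge--Kutta scheme $(a_{ij},b_i)$ with $s$ stages, nodes $c_i=\sum_ja_{ij}$ and classical order $r\geq1$ (see \cite{HNW}). For $v\in\mathcal V_h$ define
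\[
x_{ni}=x_n+h\sum_ja_{ij}F(x_{nj},v_{nj}),\qquad x_{n+1}=x_n+h\sum_ib_iF(x_{ni},v_{ni}),
\]
where $v_{ni}$ is the value at $t_n+c_ih$ of the polynomial of the $n$th cell. These equations have a unique solution when $h(1+\|v\|_\infty)$ is small, and we only consider such controls. Set $X_h(v):=x_N$. The discrete problem is
\begin{equation}\tag{P$_h$}
\min\{\varphi(X_h(v)):\ v\in\mathcal V_h,\ \psi(X_h(v))=0,\ v(t)\in V\}.
\end{equation}

\section{Goh transformation}\label{sec:goh}

Goh's transformation replaces a state variation $\delta x$ by $\delta x-F_vy$, whose equation involves $y$ in place of $w$. It yields the next two lemmas, which are variants of estimates in \cite[Appendix B]{Aro}. All three lemmas of this section are proved in the Appendix.

\begin{lemma}\label{lem:state}
Let $w$ and $(\alpha,\beta)$ range in bounded sets, and let $v=\vh+w$. Then
\[
|x[v](t)-\xh(t)|+|p[v](t)-p[\vh](t)|\lesssim|y(t)|+\sqrt{\gamma(w)},
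\]
where both costates correspond to $(\alpha,\beta)$.
\end{lemma}

\begin{lemma}\label{lem:growth}
Under Assumption \ref{as:sing}, if $\|w\|_\infty$ is small enough, then $|\Lambda w|\lesssim\sqrt{\gamma(w)}$ and
\begin{gather}
\psi(X(\vh+w))=\Lambda w+O\big(\|w\|_\infty\sqrt{\gamma(w)}\big),\label{eq:psi}\\
c\gamma(w)-C|\psi(X(\vh+w))|^2\le\ell(X(\vh+w))-\ell(X(\vh))\le C\gamma(w).\label{eq:growth}
\end{gather}
\end{lemma}

The third lemma measures the discretization error in the same order $\gamma$. It is the only place where the inequality $r\ge2k+1$ is used. For a smooth function $g$ of the state, put
\[
\delta_g(v):=g(X_h(v))-g(X(v)).
\]

\begin{lemma}[Consistency in the order $\gamma$]\label{lem:cons}
Let $\vh$ be $C^\infty$, $v^*:=\pi_h\vh$ and $r\ge2k+1$. Then $\delta_g(v^*)=O(h^r)$ and, for $w\in\mathcal V_h$ with $\|w\|_\infty\le1$,
\[
|\delta_g(v^*+w)-\delta_g(v^*)|\lesssim h^{k+1}\sqrt{\gamma(w)}+(h+\|w\|_\infty)\gamma(w).
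\]
\end{lemma}

\section{Discrete second order analysis}\label{sec:nec}

Throughout this section Assumption \ref{as:bs} holds, $k=1$ and $r\ge2$.

\subsection{Discrete multipliers}
Let $v_n$ be the value of the control on the $n$th cell, and write the scheme as $x_{n+1}=\Phi_h(x_n,v_n)$. If $\Psi_h$ is the exact flow for a constant control, then
\begin{equation}\label{eq:local}
\Phi_h=\Psi_h+h^3E+O(h^4),
\end{equation}
also after differentiation in $(x,v)$. Here
\[
E(x,v):=\tfrac12\big(B_2-\tfrac13\big)F_{xx}(F,F)+\big(B_3-\tfrac16\big)F_xF_xF,
\]
with $B_2:=\sum b_ic_i^2$ and $B_3:=\sum b_ia_{ij}c_j$. The function $E$ is a polynomial of degree at most three in $v$, and it vanishes if $r\ge3$.

Given $(\alpha,\beta)$, define the discrete costate and switching function by
\begin{gather*}
p_N=(\alpha\varphi'+\beta\psi')(x_N),\qquad p_n=p_{n+1}\partial_x\Phi_h(x_n,v_n),\\
\sigma_n:=h^{-1}p_{n+1}\partial_v\Phi_h(x_n,v_n).
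\end{gather*}
Then $h\sigma_n$ is the derivative of $(\alpha\varphi+\beta\psi)(x_N)$ with respect to $v_n$. By \eqref{eq:local} and Gronwall's lemma,
\begin{equation}\label{eq:nodes}
|x_n-x[v](t_n)|+|p_n-p[v](t_n)|\lesssim h^2,\qquad \sigma_n=p_nf_1(x_n)+O(h),
\end{equation}
uniformly over controls with values in $V$ and bounded multipliers.

\begin{lemma}\label{lem:mult}
Let $v_h$ be local minimizers of {\rm(P$_h$)} that converge weakly to $\vh$ as $h\to0$. Then there are multipliers $(1,\beta_h)$, with $\beta_h\to\hat\beta$, such that
\begin{equation}\label{eq:kkt}
\sigma_n(\nu-v_n)\ge0\qquad\text{for all }\nu\in[-1,1]\text{ and all }n.
\end{equation}
Moreover $(x_n,p_n,\sigma_n)-(\xh,\ph,\sh)(t_n)\to0$ uniformly in $n$.
\end{lemma}

\begin{proof}
The Fritz John conditions give \eqref{eq:kkt} for some $(\alpha_h,\beta_h)$ of norm one with $\alpha_h\ge0$. Let $(\alpha,\beta)$ be a limit point. The primitives of $v_h-\vh$ tend to zero uniformly. By Lemma \ref{lem:state} and \eqref{eq:nodes}, along the subsequence the $\sigma_n$ converge uniformly to $\sigma=\alpha\sh+(\beta-\alpha\hat\beta)K$.

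Passing to the limit in \eqref{eq:kkt} gives $\int\sigma(v-\vh)\ge0$ for every control $v$ with values in $V$. Since $|\vh|<1$ on $S$, we get $\sigma=0$ on $S$, and item (c) yields $\beta=\alpha\hat\beta$. Thus $\alpha>0$ for every limit point, and we may divide by $\alpha_h$. The last assertion follows again from Lemma \ref{lem:state} and \eqref{eq:nodes}.
\end{proof}

\subsection{A three-term identity}
Let $A_n$, $R_n$ be the values of $A$, $R$ at $(x_n,p_n)$, and set
\[
u_n:=A_n-R_nv_n,\qquad \chi_n(\nu):=p_n\partial_vE(x_n,\nu),\qquad e_n:=\chi_n(v_n).
\]
The following is the discrete counterpart of \eqref{eq:sigma}.

\begin{lemma}\label{lem:three}
For every control sequence and $0<n<N-1$,
\begin{equation}\label{eq:three}
h^{-2}\Delta\sigma_n=u_n+\Delta\big(\tfrac16u+e\big)_n+h\varrho_n,
\end{equation}
where $\varrho_n$ is a smooth function of $(x_n,p_n,v_{n-1},v_n,v_{n+1},h)$ up to $h=0$.
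\end{lemma}

\begin{proof}
Let $(x,p)(t)$ solve the state and costate equations with control $v_n$ and initial value $(x_n,p_n)$. By \eqref{eq:local}, $(x_{n+1},p_{n+1})=(x,p)(h)+O(h^3)$. Since $p(h)\partial_v\Psi_h=\int_0^hpf_1(x)\dt$, also
\[
\sigma_n=h^{-1}\int_0^hpf_1(x)\dt+h^2e_n+O(h^3).
\]
Put $\mu_n:=p_nf_1(x_n)$ and $\lambda_n:=p_n[f_0,f_1](x_n)$. Taylor's formula and \eqref{eq:sigma} give
\begin{gather*}
\sigma_n=\mu_n+\tfrac h2\lambda_n+h^2\big(\tfrac16u_n+e_n\big)+O(h^3),\\
\mu_{n+1}-\mu_n=h\lambda_n+\tfrac{h^2}2u_n+O(h^3),\qquad\lambda_{n+1}-\lambda_n=hu_n+O(h^2).
\end{gather*}
Hence the first difference of $\mu+\frac h2\lambda$ is $h\lambda_n+h^2u_n+O(h^3)$, and its second difference is $h^2u_n+O(h^3)$. This is \eqref{eq:three}. The points $(x_{n\pm1},p_{n\pm1})$ depend smoothly on the variables listed in the statement, so the Taylor remainder does as well.
\end{proof}

\subsection{Necessary condition for convergence}
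Define the \emph{discrete Legendre--Clebsch coefficient}
\[
R^\sharp(t,\nu):=R(t)+12\,\ph(t)\,\partial_v^2E(\xh(t),\nu).
\]
It is affine in $\nu$, and equal to $R(t)$ if $r\ge3$.

\begin{theorem}[Discrete Legendre--Clebsch condition]\label{thm:nec}
If local minimizers of {\rm(P$_h$)} converge to $\vh$ in $L^1$ along a sequence $h\to0$, then $R^\sharp(t,\vh(t))\ge0$ on $S$.
\end{theorem}

\begin{proof}
Take $\beta_h$ from Lemma \ref{lem:mult}, and let $Q_h$ be the Hessian of $(\varphi+\beta_h\psi)\circ X_h$ at the minimizer. Call a cell \emph{free} if $|v_n|<1$. The free cells cover $S$ up to a set whose measure tends to zero, and the derivative of $\psi\circ X_h$ in $v_n$ is $h(K(t_n)+o(1))$, uniformly in $n$. By item (c), the derivative of $\psi\circ X_h$ with respect to the free variables is onto. Therefore $Q_h\ge0$ on a subspace of codimension $d$ of the variations supported on free cells.

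Suppose that $R^\sharp(\tau,\vh(\tau))<0$ at some $\tau\in S$, which we may take interior. Let $\omega_n=(-1)^n$ on $L$ consecutive cells and $\omega_n=0$ elsewhere. Then $w:=\Delta\omega$ is supported on a block of $L+2$ cells. Let $w'$ be another sequence of this kind. For fixed $L$, the derivatives of all $x_n,p_n$ in the direction $w'$ are $O(h)$. We sum by parts and differentiate \eqref{eq:three} to get
\begin{align*}
Q_h(w,w')&=h\sum_n\omega_n\,\Delta(\partial_{w'}\sigma)_n\\
&=h^3\Big[-\sum_nR_n\omega_nw'_n+\sum_n\big(\chi_n'(v_n)-\tfrac16R_n\big)w_nw'_n+O(h)\Big].
\end{align*}
We have $-\sum\omega_nw_n=4L-2$ and $\sum w_n^2=16L+O(1)$. If $w'=w$ and the coefficients are frozen at $(\xh,\ph,\vh)(\tau)$, the two sums add up to
\[
\tfrac43L\,R^\sharp(\tau,\vh(\tau))+O(1),
\]
with $O(1)$ independent of $L$. Fix $L$ such that this number is negative.

By convergence in $L^1$, for every $\eps>0$ and small $h$ there are $d+1$ disjoint blocks on which $|t_n-\tau|+|v_n-\vh(\tau)|\le\eps$. For $\eps$ small these cells are free, and each block gives $Q_h(w,w)\le-ch^3$. For distinct blocks, $Q_h(w,w')=O(h^4)$. So $Q_h$ is negative definite on a space of dimension $d+1$, which is a contradiction.
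\end{proof}

\section{Sufficient conditions for convergence}\label{sec:suf}

\subsection{Singular solutions}

\begin{theorem}\label{thm:sing}
Let Assumption \ref{as:sing} hold and let $r\ge2k+1$. There is $\eps>0$ such that, for small $h$, problem {\rm(P$_h$)} restricted to $\|v-\vh\|_\infty\le\eps$ has a solution. Every such solution $v_h$ is a local minimizer of {\rm(P$_h$)} and satisfies
\begin{gather*}
\|v_h-\vh\|_2\lesssim h^k,\qquad\|x[v_h]-\xh\|_2\lesssim h^{k+1},\\
|\varphi(X_h(v_h))-\varphi(X(\vh))|\lesssim h^{2k+1}.
\end{gather*}
\end{theorem}

The rate $h^k$ is that of best approximation in $\mathcal V_h$, so it cannot be improved in general.

\begin{proof}
Let $v^*=\pi_h\vh$. The difference $v^*-\vh$ is $O(h^k)$ and has zero mean on each cell. Hence $\gamma(v^*-\vh)\lesssim h^{2k+2}$.

\emph{Step 1: a feasible discrete control.} Put $v^\zeta:=v^*+\sum_j\zeta_j\pi_hg_j$ for $|\zeta|\le Mh^{k+1}$. By Lemmas \ref{lem:growth} and \ref{lem:cons},
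\[
|\psi(X_h(v^\zeta))-\zeta|\le C_0h^{k+1}+C_Mh^{k+2},
\]
with $C_0$ independent of $M$. For $M=2C_0$, Brouwer's theorem applied to $\zeta\mapsto\zeta-\psi(X_h(v^\zeta))$ gives a control $\tilde v=v^\zeta$ that is feasible for (P$_h$). It satisfies $\|\tilde v-v^*\|_\infty\lesssim h^{k+1}$. By compactness the restricted problem has a solution $v_h$.

\emph{Step 2: estimate in the order $\gamma$.} Set $\Gamma:=\gamma(v_h-v^*)$ and
\[
\mathcal E:=h^{k+1}\sqrt\Gamma+(h+\eps)\Gamma .
\]
Both $v_h$ and $\tilde v$ satisfy the discrete constraint, so $\ell(X_h(v_h))\le\ell(X_h(\tilde v))$. We apply Lemma \ref{lem:cons} to both controls, so that the term $\delta_\ell(v^*)$ cancels, and then use the upper bound in \eqref{eq:growth} for $\tilde v$:
\[
\ell(X(v_h))\le\ell(X(\tilde v))+C(h^{2k+2}+\mathcal E)\le\ell(X(\vh))+C(h^{2k+2}+\mathcal E).
\]
Also $|\psi(X(v_h))|=|\delta_\psi(v_h)|\lesssim h^r+\mathcal E$, and $\mathcal E$ is bounded. The lower bound in \eqref{eq:growth} now gives
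\[
\Gamma\lesssim\gamma(v_h-\vh)+h^{2k+2}\lesssim h^{2k+2}+h^{k+1}\sqrt\Gamma+(h+\eps)\Gamma,
\]
with constants independent of $\eps$. For $\eps$ small we conclude that $\Gamma\lesssim h^{2k+2}$.

\emph{Step 3: conclusion.} For $w\in\mathcal V_h$, the equivalence of norms on polynomials gives
\begin{equation}\label{eq:inverse}
\|w\|_2\lesssim h^{-1}\|y\|_2,\qquad\|w\|_\infty\lesssim h^{-1/2}\|w\|_2 .
\end{equation}
Thus $\|v_h-\vh\|_2\lesssim h^k$ and $\|v_h-\vh\|_\infty\lesssim h^{k-1/2}$. In particular the restriction is inactive. The state estimate follows from Lemma \ref{lem:state}. Finally,
\[
\varphi(X_h(v_h))-\varphi(X(\vh))=\delta_\ell(v_h)+\ell(X(v_h))-\ell(X(\vh))=O(h^r+h^{2k+2}).\qedhere
\]
\end{proof}

\subsection{Bang-singular solutions}
When the bounds are active, the best approximation of $\vh$ is too coarse for the argument based on \eqref{eq:inverse}. We use instead the identity \eqref{eq:three}.

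\begin{theorem}\label{thm:bs}
Let Assumption \ref{as:bs} hold, with $k=1$ and $r\ge2$. Suppose that
\begin{equation}\label{eq:LC}
R^\sharp\big(t,\tfrac12(\vh(t)\pm1)\big)>0\quad\text{on }S,
\end{equation}
which is automatic if $r\ge3$.
\begin{itemize}
\item[(i)] Let $v_h$ be local minimizers of {\rm(P$_h$)} that converge weakly to $\vh$. Then their total variations are bounded, and $v_h\to\vh$ in $L^1$.
\item[(ii)] Suppose that, for some $\eps_0\in(0,\infty]$, $\vh$ is the only minimizer of {\rm(P)} in
\[
\mathcal N:=\Big\{v:\ \sup_t\Big|\int_0^t(v-\vh)\Big|\le\eps_0\Big\}.
\]
Then {\rm(P$_h$)} has minimizers $v_h$ in $\mathcal N$ for small $h$, and {\rm(i)} applies to them.
\item[(iii)] Suppose in addition that, for some $\rho>0$,
\begin{equation}\label{eq:pont}
\varphi(X(v))\ge\varphi(X(\vh))+\rho\gamma(v-\vh)
\end{equation}
for all feasible $v$ close to $\vh$ in $L^1$. Then the minimizers in {\rm(ii)} satisfy
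\[
\|v_h-\vh\|_1+\max_n|x_n-\xh(t_n)|\lesssim h,\qquad|\varphi(x_N)-\varphi(X(\vh))|\lesssim h^2 .
\]
\end{itemize}
\end{theorem}

Inequality \eqref{eq:pont} is $\gamma$-growth in the Pontryagin sense. Second order conditions for it are studied in \cite{ABDL}.

\begin{remark}
If $f_1$ is constant near $\xh$, then $R=\ph f_0''(f_1,f_1)$ and $R^\sharp=(12B_2-3)R$. In this case \eqref{eq:LC} is the strict form of the necessary condition of Theorem \ref{thm:nec}. It holds for Heun's scheme, where $B_2=\frac12$. The midpoint rule, where $B_2=\frac14$, lies exactly on the threshold.
\end{remark}

The main step is a description of the discrete control near a singular arc. It shows that oscillations of size larger than $h$ are confined to two layers with geometric decay.

\begin{proposition}\label{prop:shape}
In the situation of Theorem \ref{thm:bs}{\rm(i)}, let $I$ be the set of indices whose cells meet a small fixed neighbourhood of a singular arc. There are $\vartheta\in(0,1)$, independent of $h$, and $n_-\le n_+$ in $I$ with the following properties. On each of the sets $\{n\in I:n<n_-\}$ and $\{n\in I:n>n_+\}$, the control is constant and equal to $1$ or $-1$. Moreover,
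\begin{equation}\label{eq:layer}
|v_n-A_n/R_n|\lesssim h+\vartheta^{n-n_-}+\vartheta^{n_+-n}\qquad\text{for }n_-\le n\le n_+ .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:mult} and item (b), $|A_n|\le R_n-c$ on $I$. Put $\bar v_n:=A_n/R_n$, $z_n:=\sigma_n/h^2$ and
\[
Z_n:=z_n-\tfrac16u_n-\chi_n(v_n)+\chi_n(\bar v_n).
\]
The last term is a smooth function of $(x_n,p_n)$, so its differences are $O(h)$. Thus \eqref{eq:three} becomes
\begin{equation}\label{eq:Z}
\Delta Z_n=u_n+O(h)
\end{equation}
at the interior indices of $I$.

Since $\chi_n$ has degree at most two and $u_n=-R_n(v_n-\bar v_n)$, we have
\[
Z_n=z_n-\theta_nu_n,\qquad\theta_n:=\frac16-\frac1{R_n}\chi_n'\Big(\frac{v_n+\bar v_n}2\Big).
\]
The $\theta_n$ are bounded, and \eqref{eq:LC} gives $\theta_n\le\frac14-c$. If $z_n\ne0$, then $v_n=-\operatorname{sign}z_n$ by \eqref{eq:kkt}. Hence $z_nu_n\ge c|z_n|$ for all $n\in I$.

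\emph{Step 1: convexity.} Set $W_n:=Z_n^2$. At interior indices,
\begin{align}
\Delta W_n&=(Z_{n+1}-Z_n)^2+(Z_n-Z_{n-1})^2+2Z_n\Delta Z_n\notag\\
&\ge\tfrac12(\Delta Z_n)^2+2Z_n\Delta Z_n\notag\\
&\ge\big(\tfrac12-2\theta_n\big)u_n^2+2z_nu_n-Ch(|u_n|+|z_n|)\notag\\
&\ge c\,(u_n^2+|z_n|)-Ch^2.\label{eq:convex}
\end{align}
Choose $M$, independent of $h$, with $|\theta_nu_n|\le M-1$ and $|\Delta Z_n|\le M$. If $|Z_n|>M$, then $|z_n|>1$ and $z_n$ has the sign of $Z_n$. At such an index $v_n=-\operatorname{sign}Z_n$ and, if the index is interior, $\Delta W_n>0$.

It follows that $W$ has no interior local maximum larger than $M^2$. So $\{n\in I:W_n\le M^2\}$ is an interval of integers, which we call $[n_-,n_+]$. If it is empty, we let $n_-=n_+$ be a minimum point of $W$.

\emph{Step 2: the outer pieces.} By convexity, $W$ is nonincreasing for $n\le n_-$. Suppose that $Z_n$ and $Z_{n+1}$ have opposite signs, with $n+1<n_-$. Then
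\[
|Z_{n+2}|\ge2|Z_{n+1}|+|Z_n|-M>|Z_{n+1}|,
\]
which contradicts the monotonicity. Hence $v_n$ is constant for $n<n_-$. The case $n>n_+$ is symmetric.

\emph{Step 3: the middle piece.} For $n_-<n<n_+$ the numbers $z_n$ are bounded, so $W_n\lesssim u_n^2+|z_n|$. By \eqref{eq:convex}, $\Delta W_n\ge c_1W_n-Ch^2$ for some $c_1>0$. Define $\vartheta\in(0,1)$ by $\vartheta^2+\vartheta^{-2}=2+c_1$. The discrete maximum principle gives
\[
W_n\le Ch^2/c_1+M^2\big(\vartheta^{2(n-n_-)}+\vartheta^{2(n_+-n)}\big).
\]
Together with \eqref{eq:Z}, this proves \eqref{eq:layer} for $n_-<n<n_+$. At $n_\pm$ the estimate is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bs}]
(i) Near a singular arc, Proposition \ref{prop:shape} bounds the variation of $v_h$, because $A_n/R_n$ changes by $O(h)$ per step.

Near a junction of two bang arcs, the proof of Lemma \ref{lem:three} gives $\sigma_{n+1}-\sigma_n=h\lambda_n+O(h^2)$, and $\lambda_n$ stays away from zero by item (a). So $\sigma_n$ is strictly monotone there, and $v_h$ switches once, with at most one intermediate cell.

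On the rest of $[0,T]$, $\sh$ stays away from zero and $v_h=\vh$. The total variation is therefore bounded. By Helly's theorem, weak convergence implies convergence in $L^1$.

We record a consequence. Outside the middle piece of Proposition \ref{prop:shape} we have $|v_h|=1$. Inside it, $|v_h|\le1-c$ except on a bounded number of cells. Convergence in $L^1$ then forces $t_{n_-}$ and $t_{n_+}$ to tend to the endpoints of the singular arc. By \eqref{eq:layer}, $v_h\to\vh$ uniformly on compact subsets of the interior of $S$.

(ii) Let $v^*=\pi_h\vh$. Since $\vh$ has bounded variation, $\|v^*-\vh\|_1\lesssim h$. For smooth $g$, the map $g\circ X$ has a Lipschitz gradient kernel at $\vh$, and its first order remainder is $O(\|v-\vh\|_1^2)$. As $v^*-\vh$ has zero mean on each cell, $g(X(v^*))-g(X(\vh))=O(h^2)$.

The controls $v^\zeta=v^*+\sum\zeta_j\pi_hg_j$ take values in $V$ for small $\zeta$. By \eqref{eq:nodes},
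\[
|\psi(X_h(v^\zeta))-\zeta|\lesssim h^2+h|\zeta|+|\zeta|^2 .
\]
Brouwer's theorem gives a feasible $\tilde v=v^\zeta\in\mathcal N$ with $|\zeta|\lesssim h^2$. Hence minimizers $v_h$ in $\mathcal N$ exist, and
\begin{equation}\label{eq:upper}
\varphi(X_h(v_h))\le\varphi(X_h(\tilde v))\le\varphi(X(\vh))+Ch^2 .
\end{equation}
The map $X$ is weakly sequentially continuous on bounded sets, by Lemma \ref{lem:state} with the weak limit as reference control. So every weak limit point of $v_h$ is a minimizer of (P) in $\mathcal N$, and equals $\vh$. The constraint $v\in\mathcal N$ is then inactive, and $v_h$ is a local minimizer.

(iii) Put $w:=v_h-\vh$, with primitive $y$.

\emph{Step 1: the order $\gamma$.} By \eqref{eq:nodes}, $\psi(X(v_h))=O(h^2)$. Since $v_h\to\vh$ in $L^1$, the derivative of $\zeta\mapsto\psi(X(v_h+\sum\zeta_jg_j))$ is close to the identity on a fixed ball. This map therefore has a zero $\zeta=O(h^2)$. The corrected control takes values in $V$, because $|v_h|\le1-c$ on the supports of the $g_j$. Applying \eqref{eq:pont} to it and using \eqref{eq:upper}, we obtain the estimate for the cost and
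\[
\gamma(w)\lesssim h^2 .
\]

\emph{Step 2: the multiplier.} By Lemma \ref{lem:state} and \eqref{eq:nodes}, for $t$ in the $n$th cell,
\[
\sigma_n=\sh(t)+(\beta_h-\hat\beta)K(t)+O(h+|y(t)|).
\]
On the support of $g_j$ both $\sigma_n$ and $\sh$ vanish. Multiplying by $g_j$ and integrating, we get $|\beta_h-\hat\beta|\lesssim h$. Hence, for $t$ in the $n$th cell,
\begin{equation}\label{eq:point}
|x_n-\xh(t)|+|p_n-\ph(t)|\lesssim h+|y(t)| .
\end{equation}

\emph{Step 3: the control.} Let $w_0$ be the restriction of $w$ to the union of two sets: the intersections of the singular arcs with their middle pieces, and the intermediate cells at the junctions of bang arcs. By \eqref{eq:layer}, \eqref{eq:point} and the identity $\vh=A/R$ on $S$,
\[
\|w_0\|_1\lesssim h+\|y\|_1\lesssim h .
\]
The remainder $w_1:=w-w_0$ is supported in finitely many intervals, each shrinking to a junction, to $0$ or to $T$. On each such interval $J$, one of $v_h$ and $\vh$ is constant and equal to $\pm1$. So $w_1$ has constant sign on $J$.

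Choose $t'<t''$ on either side of $J$, in fixed intervals where $w_1=0$, such that $|y(t')|+|y(t'')|\lesssim\|y\|_2$. If $J$ shrinks to $0$ or $T$, take $t'=0$ or $t''=T$. Then
\[
\int_J|w_1|=\Big|\int_{t'}^{t''}w_1\Big|\le|y(t'')-y(t')|+\|w_0\|_1\lesssim h .
\]
Thus $\|w\|_1\lesssim h$. In particular $\|y\|_\infty\lesssim h$, and \eqref{eq:point} gives the state estimate.
\end{proof}

\section{Example}\label{sec:ex}

For real parameters $\kappa_1,\kappa_2,\kappa_3$, consider the problem
\begin{equation}\tag{PE}
\begin{aligned}
\min\ &\big(x_4+x_1^2-\kappa_1x_1^2-\kappa_2x_2x_1^2-\kappa_3x_1x_3\big)(T),\\
&\dot x_1=v,\qquad\dot x_2=1,\qquad\dot x_3=x_1,\qquad x(0)=0,\\
&\dot x_4=x_1^2+2\kappa_1x_1v+\kappa_2(x_1^2+2x_2x_1v)+\kappa_3(x_1^2+x_3v),
\end{aligned}
\end{equation}
with the fields cut off outside a large ball. The terms multiplied by the $\kappa_i$ are exact derivatives, and the cost equals $\gamma(v)$ whenever the trajectory stays in that ball. So $\vh=0$ satisfies Assumption \ref{as:sing} if $V=\R$. If $V=[-1,1]$, it is the unique solution and satisfies Assumption \ref{as:bs} and \eqref{eq:pont}, with $A=0$ and $R=2$.

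Recall that a \emph{collocation scheme} has distinct nodes and stage equations that integrate polynomials of degree less than $s$ exactly. Its order equals that of its quadrature formula \cite[Section II.7]{HNW}.

\begin{proposition}\label{prop:ex}
Suppose that $r\le2k$, and that either $k=1$ or the scheme is a collocation scheme. Then the $\kappa_i$ can be chosen so that, for small $h$, every local minimizer of the discretization of {\rm(PE)} satisfies $\|v_h\|_1\ge c>0$. This holds both for $V=\R$ and for $V=[-1,1]$.
\end{proposition}

\begin{proof}
On controls with $\|v\|_1$ small, and on controls with values in $[-1,1]$, the cut-off plays no role and the discrete cost is a quadratic form $J_h$.

Let $\omega$ be a polynomial of degree less than $k$. Let $w^n$ be equal to $\omega((t-t_n)/h)$ on the $n$th cell, to $-\omega((t-t_{n+1})/h)$ on the next cell, and to zero elsewhere. Set
\[
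\omega_i:=\omega(c_i),\qquad Y_i:=\sum_ja_{ij}\omega_j,\qquad\bar\omega:=\sum_ib_i\omega_i .
\]
The stage values of $x_1$ on the two cells are $hY_i$ and $h(\bar\omega-Y_i)$, and $x_1$ vanishes afterwards. Substitution gives
\[
J_h(w^n)=h^3q_0+2\kappa_1h^2q_1+\kappa_2(2t_nh^2q_1+h^3q_2)+\kappa_3h^3q_3,
\]
where
\begin{align*}
q_0&=\sum_ib_i\big(Y_i^2+(\bar\omega-Y_i)^2\big),\qquad q_1=2\sum_ib_i\omega_iY_i-\bar\omega^2,\\
q_2&=q_0+2\sum_ib_i\omega_i\big(c_iY_i-(1+c_i)(\bar\omega-Y_i)\big),\\
q_3&=q_0+2\sum_{i,j}b_i\omega_ia_{ij}Y_j-\bar\omega\sum_ib_i(Y_i+c_i\omega_i).
\end{align*}
We claim that one of $q_1,q_2,q_3$ is nonzero for some $\omega$.

If $k=1$, take $\omega=1$. Then $q_1=2\sum b_ic_i-1$, which is nonzero if $r=1$. If $r=2$, then $q_2=6B_2-2$ and $q_3=2B_2+2B_3-1$. These two numbers vanish together only for schemes of order at least three.

For a collocation scheme we have $r\le2s$, so we may replace $k$ by $\min(k,s)$. Then $Y_i=Y(c_i)$ and $\bar\omega=Y(1)$, with $Y(\theta):=\int_0^\theta\omega$. Let $\mathcal Q(P):=\sum b_iP(c_i)-\int_0^1P$ be the quadrature error. We find
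\[
q_1=\mathcal Q\big((Y^2)'\big),\qquad q_2=\mathcal Q\big((\theta Y^2)'+((1+\theta)(\bar\omega-Y)^2)'\big).
\]
If $q_1=0$ for every $\omega$, polarization shows that the quadrature is exact up to degree $2k-1$, so $r=2k$. The choice $Y=\theta^k$ then gives $q_2=2(2k+1)\mathcal Q(\theta^{2k})\ne0$. This proves the claim.

Let $q_j$ be the first nonzero number among $q_1,q_2,q_3$. Take $\kappa_j$ large, with sign opposite to that of $q_j$, and let the other two parameters be zero. Then $J_h(w^n)<0$ for all $n$ and small $h$.

If $V=\R$, no control with small $L^1$ norm can be a local minimizer. If $V=[-1,1]$, a local minimizer must reach the bound on each pair of adjacent cells, since otherwise both directions $\pm w^n$ would be admissible. By the equivalence of norms on polynomials, its $L^1$ norm on each such pair is at least $ch$. Summing over disjoint pairs completes the proof.
\end{proof}

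We say that a discretization \emph{converges at $\vh$} if (P$_h$) has local minimizers that tend to $\vh$ in $L^1$ as $h\to0$. Theorems \ref{thm:sing} and \ref{thm:bs} and Proposition \ref{prop:ex} give the following characterization.

\begin{corollary}\label{cor:iff}
Let $k=1$, or let the scheme be a collocation scheme. The discretization converges at every solution of every problem satisfying Assumption \ref{as:sing} if and only if
\[
r\ge2k+1 .
\]
For $k=1$, the same equivalence holds for the solutions that satisfy Assumption \ref{as:bs} and the hypothesis of Theorem \ref{thm:bs}{\rm(ii)}.
\end{corollary}

Gauss and Radau collocation have orders $2s$ and $2s-1$. For both, the condition reads $k\le s-1$. The usual choice $k=s$ never satisfies it.

\section{Conclusion and possible extensions}\label{sec:conc}

The order $\gamma$, introduced to state optimality conditions at singular solutions, also determines which direct discretizations converge to them. The threshold is $r\ge2k+1$. For scalar controls and $k=1$, it persists in the presence of bang arcs, where large oscillations survive only in layers at the ends of the singular arcs.

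Some cases are not covered. We treated active bounds only for scalar, piecewise constant controls, and we did not consider state constraints or singular arcs along which $R$ vanishes. For schemes of order two with nonconstant $f_1$, the necessary and the sufficient conditions evaluate $R^\sharp$ at different values of the control, and this gap remains to be closed.

\appendix

\section{Proofs of technical results}

\subsection{Proof of Lemma \ref{lem:state}}
Write $x=x[v]$, $\delta x=x-\xh$ and $\xi:=\delta x-\sum_iy_if_i(\xh)$. Then $\xi(0)=0$ and
\[
\dot\xi=F(x,v)-F(\xh,v)-\sum_iy_i\frac{\mathrm d}{\mathrm dt}f_i(\xh)=O(|\xi|+|y|).
\]
Gronwall's lemma gives $\|\xi\|_\infty\lesssim\|y\|_1$, which proves the estimate for the state.

For the costate, let $\eta:=p[v]-p[\vh]+\sum_iy_i\,p[\vh]f_i'(\xh)$. In the same way $\dot\eta=O(|\eta|+|\delta x|+|y|)$, while $|\eta(T)|\lesssim|\delta x(T)|+|y(T)|$. We conclude by Gronwall's lemma, backward in time.\qed

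\subsection{Proof of Lemma \ref{lem:growth}}
Write $\gamma=\gamma(w)$. The function $\bar\xi:=\bar x-F_vy$ solves
\[
\dot{\bar\xi}=F_x\bar\xi+\Big(F_xF_v-\frac{\mathrm d}{\mathrm dt}F_v\Big)y,\qquad\bar\xi(0)=0 .
\]
Hence $\|\bar\xi\|_\infty+\|\dot{\bar\xi}\|_2+\|\bar x\|_2+|\bar x(T)|\lesssim\sqrt\gamma$, and in particular $|\Lambda w|\lesssim\sqrt\gamma$.

In \eqref{eq:Omega} we substitute $\bar x=\bar\xi+F_vy$ and integrate by parts the terms containing $w=\dot y$. This removes $w$ entirely, since $H_{vx}F_v$ is symmetric by the condition $\ph[f_i,f_j]=0$. Thus $|\Omega(w)|\lesssim\gamma$, and the polar form of $\Omega$ is bounded for the norm $\sqrt\gamma$. Decomposing $w=w_0+\sum_j(\Lambda w)_jg_j$, with $w_0\in\ker\Lambda$, we obtain
\begin{equation}\label{eq:finsler}
\Omega(w)\ge c\gamma-C|\Lambda w|^2 .
\end{equation}

Let $x=x[\vh+w]$ and $\delta x=x-\xh$. Then $\|\delta x\|_\infty\lesssim\|w\|_\infty$, and $\|\delta x\|_2+|\delta x(T)|\lesssim\sqrt\gamma$ by Lemma \ref{lem:state}. The difference $\phi:=\delta x-\bar x$ satisfies $|\dot\phi|\lesssim|\phi|+\|w\|_\infty|\delta x|$. Therefore
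\[
\|\phi\|_\infty+\|\dot\phi\|_2\lesssim\|w\|_\infty\sqrt\gamma,
\]
and \eqref{eq:psi} follows.

By the costate equation,
\[
\ell'(\xh(T))\delta x(T)=\int_0^T\big(H(t,x,\vh+w)-H(t,\xh,\vh)-H_x\delta x\big)\dt .
\]
Since $H_v=0$ along $\xh$, Taylor's formula shows that $\ell(x(T))-\ell(\xh(T))$ equals the right-hand side of \eqref{eq:Omega} with $\delta x$ in place of $\bar x$, up to $O(\|w\|_\infty\gamma)$. Replacing $\delta x$ by $\bar x$ produces an error of the same size; for the term $\int w^\top H_{vx}\phi$ this follows by integration by parts. Hence
\[
\ell(x(T))-\ell(\xh(T))=\Omega(w)+O(\|w\|_\infty\gamma).
\]
Together with \eqref{eq:finsler} and \eqref{eq:psi}, this gives \eqref{eq:growth}.\qed

\subsection{Proof of Lemma \ref{lem:cons}}
Let $\epsilon_n(x,v)$ be the difference between one step of the scheme and the exact flow on the $n$th cell, both started at $x$. We use two parametrizations of the control on this cell.

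First write $v(t_n+t)=\sum_{j<k}\theta_jt^j$. The scheme has order $r$ for every $\theta$, so $\epsilon_n$ is $h^{r+1}$ times a smooth function of $(x,\theta,h)$. The coefficients $\theta$ of $v^*$ are bounded uniformly in $n$ and $h$. Hence $\epsilon_n$ and its derivatives in $(x,\theta)$ are $O(h^{r+1})$ at $v^*$.

Next write $w(t_n+t)=\sum_{j<k}\omega_{nj}(t/h)^j$. Adding $w$ changes $\theta_j$ by $h^{-j}\omega_{nj}$. So the first and second derivatives of $\epsilon_n(x,v^*+w)$ in $\omega_n$, at $\omega_n=0$, are
\[
O(h^{r+2-k})=O(h^{k+3})\qquad\text{and}\qquad O(h^{r+3-2k})=O(h^4).
\]
Because $F$ is affine in $v$, both the step and the flow are smooth functions of $x$, $h$ and the coefficients of $hv$ in the basis $(t/h)^j$. The third derivative in $\omega_n$ is therefore $O(h^3)$ for bounded $\omega_n$. Consequently, uniformly in $x$,
\begin{equation}\label{eq:loc}
|\epsilon_n(x,v^*+w)-\epsilon_n(x,v^*)|\lesssim h^{k+3}|\omega_n|+h^4|\omega_n|^2+h^3|\omega_n|^3 .
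\end{equation}

Let $G_n^v(x)$ be the value of $g$ at the end of the exact trajectory with control $v$ that starts from $x$ at time $t_n$. With $x_n=x_n(v)$ the discrete states, a telescoping sum gives
\begin{gather*}
\delta_g(v)=\sum_nM_n(v)\,\epsilon_n(x_n,v),\\
M_n(v):=\int_0^1DG_{n+1}^v\big(x_{n+1}-\lambda\epsilon_n(x_n,v)\big)\,\mathrm d\lambda .
\end{gather*}
The $M_n$ are bounded, so $\delta_g(v^*)=O(h^r)$. When $v^*$ is replaced by $v^*+w$, both $x_n$ and $M_n$ change by $O(\|w\|_1)$. We also have $h\sum|\omega_n|^2\lesssim\|w\|_2^2$ and $r\ge k+2$. Summing \eqref{eq:loc}, we get
\[
|\delta_g(v^*+w)-\delta_g(v^*)|\lesssim h^{k+2}\|w\|_2+\big(h^3+h^2\|w\|_\infty\big)\|w\|_2^2 .
\]
The first inequality in \eqref{eq:inverse} completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{AH} M. Aghaee and W.W. Hager, The switch point algorithm, \emph{SIAM J. Control Optim.} 59 (2021).

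\bibitem{AFS} W. Alt, U. Felgenhauer and M. Seydenschwanz, Euler discretization for a class of nonlinear optimal control problems with control appearing linearly, \emph{Comput. Optim. Appl.} 69 (2018).

\bibitem{Aro} M.S. Aronna, Second order necessary and sufficient optimality conditions for singular solutions of partially-affine control problems, \emph{Discrete Contin. Dyn. Syst. Ser. S} 11 (2018).

\bibitem{ABDL} M.S. Aronna, J.F. Bonnans, A.V. Dmitruk and P.A. Lotito, Quadratic order conditions for bang-singular extremals, \emph{Numer. Algebra Control Optim.} 2 (2012).

\bibitem{ABM} M.S. Aronna, J.F. Bonnans and P. Martinon, A shooting algorithm for optimal control problems with singular arcs, \emph{J. Optim. Theory Appl.} 158 (2013).

\bibitem{Betts} J.T. Betts, \emph{Practical Methods for Optimal Control and Estimation Using Nonlinear Programming}, 2nd ed., SIAM, 2010.

\bibitem{BLV} J.F. Bonnans and J. Laurent-Varin, Computation of order conditions for symplectic partitioned Runge--Kutta schemes with application to optimal control, \emph{Numer. Math.} 103 (2006).

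\bibitem{Cia} P.G. Ciarlet, \emph{The Finite Element Method for Elliptic Problems}, North-Holland, 1978.

\bibitem{Dmi} A.V. Dmitruk, Quadratic conditions for a weak minimum for singular regimes in optimal control problems, \emph{Soviet Math. Dokl.} 18 (1977).

\bibitem{DHV} A.L. Dontchev, W.W. Hager and V.M. Veliov, Second-order Runge--Kutta approximations in control constrained optimal control, \emph{SIAM J. Numer. Anal.} 38 (2000).

\bibitem{Fel} U. Felgenhauer, Discretization of semilinear bang-singular-bang control problems, \emph{Comput. Optim. Appl.} 64 (2016).

\bibitem{Goh} B.S. Goh, The second variation for the singular Bolza problem, \emph{SIAM J. Control} 4 (1966).

\bibitem{Hager} W.W. Hager, Runge--Kutta methods in optimal control and the transformed adjoint system, \emph{Numer. Math.} 87 (2000).

\bibitem{HHMRW} W.W. Hager, H. Hou, S. Mohapatra, A.V. Rao and X.-S. Wang, Convergence rate for a Radau hp collocation method applied to constrained optimal control, \emph{Comput. Optim. Appl.} 74 (2019).

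\bibitem{HNW} E. Hairer, S.P. N{\o}rsett and G. Wanner, \emph{Solving Ordinary Differential Equations I}, 2nd ed., Springer, 1993.

\bibitem{LB} J.S. Logsdon and L.T. Biegler, Accurate solution of differential-algebraic optimization problems, \emph{Ind. Eng. Chem. Res.} 28 (1989).

\bibitem{OV} N.P. Osmolovskii and V.M. Veliov, Metric sub-regularity in optimal control of affine problems with free end state, \emph{ESAIM Control Optim. Calc. Var.} 26 (2020).

\bibitem{WCM} W. Weng, Y. Chitour and P. Mason, Finite-time stabilization of linear systems via optimal control, arXiv:2607.22191 (2026).

\end{thebibliography}

\end{document}
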